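\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=24mm]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage{tabularx,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{center}
{\Large\bfseries Lattice slopes and the many-point limit\\[3pt] of tropical relaxation}\par
\vspace{9pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper we give a short proof of a theorem of Kalinin, Lupercio, Serrano, and Shkolnikov: on a bounded convex planar domain, the least tropical roof with corners at $N$ generic points, divided by $\sqrt N$, converges to the Aleksandrov solution of the Monge--Amp\`ere equation, with curvature discrepancy $O(N^{-1/2})$. The proof counts integral supporting slopes. Minimality and genericity trap the number of points in a region between two such counts, and the curvature of the region lies between the same two counts. A telescoping sum controls the gap. No information about the topology of the tropical curve is needed. The constant in the estimate is explicit, and the points are allowed to approach the boundary.
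\end{abstract}

\medskip\noindent\textbf{Contents}\par
{\small\noindent\begin{tabularx}{\textwidth}{@{}XX@{}}
1. The many-point limit (p.~\pageref{sec:1}) & 4. Counting slopes (p.~\pageref{sec:4})\\
2. Contact sets, lowering, and height (p.~\pageref{sec:2}) & 5. The limit and random clouds (p.~\pageref{sec:5})\\
3. The forest of marked slopes (p.~\pageref{sec:3}) &
\end{tabularx}}

\section{The many-point limit}\label{sec:1}

In this paper we reprove, by an elementary count, the theorem of Kalinin, Lupercio, Serrano, and Shkolnikov~\cite{KLSS} on tropical approximation of the Monge--Amp\`ere equation. Given a nonempty bounded open convex set $\Omega\subset\R^2$ and a measure $\mu$ on it, one seeks a continuous concave function $F$ on $\overline\Omega$ with
\begin{equation}\label{eq:dirichlet}
 \MA(F)=\mu\quad\text{in }\Omega,\qquad F|_{\partial\Omega}=0.
\end{equation}
Here the curvature $\MA(F)(E)$ is the area of the set of slopes of the planes that support the graph of $F$ over points of $E$.

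A \emph{roof} on $\Omega$ is a continuous concave function $f\ge0$ on $\overline\Omega$, equal to zero on $\partial\Omega$, which near each point of $\Omega$ is a minimum of finitely many affine functions with gradients in $\Z^2$. Its \emph{corners} are the points of $\Omega$ where it is not differentiable. We call a nonempty finite set $P\subset\Omega$ a \emph{cloud} and its points \emph{marks}. Among the roofs with a corner at each mark there is a pointwise least one, $F_{\Omega,P}$; see Kalinin and Shkolnikov~\cite[\S\S5--6]{KS18}.

\subsection*{The convergence theorem}
We use the genericity hypothesis of~\cite[Definitions 3.1 and C.9]{KLSS}. Let $\Delta$ be a compact convex polygon with rational side slopes. A cloud $P\subset\Delta^\circ$ is \emph{strongly generic on $\Delta$} if its marks are interior to distinct edges of the corner locus of $F_{\Delta^\circ,P}$, and the marked embedded type of this locus is unchanged by all small independent motions of the marks. The type consists of the incidences, cell gradients, edge weights, cyclic orders, and boundary contacts, together with the edge carrying each labelled mark. We will use only one consequence: the gradients of the two cells adjacent to each mark are unchanged by small motions.

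A cloud $P\subset\Omega$ is \emph{universally generic} if, for every compact convex polygon $\Delta\subset\Omega$ with vertices in $\Q^2$ that contains $P$, the cloud lies in $\Delta^\circ$ and is strongly generic on $\Delta$.

\begin{theorem}[The many-point limit]\label{thm:main}
Let $\Omega\subset\R^2$ be a nonempty bounded open convex set of diameter $D$. Let $P_N\subset\Omega$ be universally generic clouds with $|P_N|=N$, and write
\[
 u_N=N^{-1/2}F_{\Omega,P_N},\qquad \mu_N=N^{-1}\sum_{p\in P_N}\delta_p.
\]
If $\varphi\in C_c^1(\Omega)$ is supported in a nonempty compact set $L\subset\Omega$, then for every $N$
\begin{equation}\label{eq:main}
 \left|\int\varphi\,d\bigl(\MA(u_N)-\mu_N\bigr)\right|
 \le\frac{240\,D^2}{\dist(L,\partial\Omega)}\,\frac{\|\nabla\varphi\|_\infty}{\sqrt N}.
\end{equation}
Suppose also that $\mu_N$ converges vaguely in $\Omega$ to a measure $\mu$, possibly singular. Then \eqref{eq:dirichlet} has a unique continuous concave solution $F_{\mu,\Omega}$, the functions $u_N$ converge to it uniformly on $\overline\Omega$, and $\MA(u_N)$ converges vaguely to $\mu$.
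\end{theorem}
\begin{proof}
By Proposition~\ref{prop:universal}, each $P_N$ is matched in the sense of Definition~\ref{def:matched}. For matched clouds, Theorem~\ref{thm:discrepancy} gives \eqref{eq:main} after division by $N$, and Theorem~\ref{thm:limit} gives the remaining assertions.
\end{proof}

This statement contains~\cite[Theorem 1.1]{KLSS}. There the clouds are confined to a fixed compact set $K\subset\Omega$, and the constant may depend on $K$. Since no such set is needed here, the theorem for random clouds follows directly (Corollary~\ref{cor:random}).

\subsection*{Why counting slopes suffices}
For each slope $\xi\in\R^2$, bring a plane of that slope down onto the least roof, and let $C(\xi)\subset\overline\Omega$ be the set over which it touches. For an open set $U\subset\Omega$ we prove
\begin{equation}\label{eq:idea}
 \#\{m\in\Z^2:C(m)\subset U\}\ \le\ |P\cap U|\ \le\ \#\{m\in\Z^2:C(m)\cap U\ne\varnothing\}.
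\end{equation}
The left inequality expresses minimality. If the planes outnumbered the marks, some of them could be lowered together without destroying a prescribed corner. With $U=\Omega$, this inequality also bounds the height of the roof. The right inequality expresses genericity. Each mark joins two integral slopes, and a cycle of such pairs would impose a linear relation on the marks. The pairs therefore form a forest, so each mark can be given a slope of its own.

The curvature of $U$ is the area of $\{\xi:C(\xi)\cap U\ne\varnothing\}$, so \eqref{eq:idea} reduces the theorem to comparing an area with a number of lattice points. We do this one unit square of slopes at a time. The error contributed by a square is bounded by second differences of the Legendre transform of the roof. These telescope along rows and columns, and only $O(\sqrt N)$ rows and columns are involved.

\subsection*{Earlier work}
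Kalinin and Shkolnikov~\cite{KS18} developed the theory of roofs, including the presentation by lowest supporting planes used below. Kalinin and Prieto~\cite{KP23} counted the bounded cells of a generic least roof and observed square-root growth numerically. Lupercio and Shkolnikov~\cite{LS26} explain the Monge--Amp\`ere limit heuristically through an Euler characteristic count.

The proof in~\cite{KLSS} is the only earlier one known to us. It bounds the height by interpolation over a Hahn field. It then uses a semilinear dimension count to show that the curve cut at its marks is a tree, applies the formulas of Euler and Pick, and estimates the resulting corrections through edge weights, curve length, and crossing numbers. None of these steps occurs here. They yield finer information, such as an exact formula for the total curvature on a polygon, which we do not recover.

We take three ideas from that paper and prove them again in the form we need. The first is lowering by a parity argument, applied in~\cite[Lemma 3.3]{KLSS} to the planes of bounded cells; individual planes touching along an edge or at a vertex are lowered in~\cite[Lemma 4.5]{KLSS}. Our simplification comes from applying the parity argument to all integral slopes at once, and in every region $U$. The other two ideas are integration over the levels of a test function and exhaustion by polygons~\cite[Theorem 5.2 and Proposition 5.5]{KLSS}.

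The fact that generic marks determine a forest of slopes is familiar from Mikhalkin's enumeration of tropical curves~\cite{Mik05} and from the tropical Cramer rule~\cite{RST05}. Proposition~\ref{prop:height} is a lattice version of Aleksandrov's maximum principle. Lemma~\ref{lem:diameter} is a discrete form of the bounded variation of the gradient of a convex function; related estimates appear in optimal transport, in the work of Carlier, Delalande, and M\'erigot~\cite{CDM24} and of Ford~\cite{For26}.

\subsection*{Notation and conventions}
We write $D=\diam\Omega$ and $d(x)=\dist(x,\partial\Omega)\le D/2$. The letters $m,n$ denote points of $\Z^2$, and $Q_m=m+[-\frac12,\frac12]^2$. A vector $\xi$ is a \emph{supporting slope} of a concave function $f$ at $x\in\Omega$ if $f(y)\le f(x)+\xi\cdot(y-x)$ for all $y\in\Omega$. Directly from the definition, $\MA(cf)=c^2\MA(f)$ for $c>0$. Vague convergence means convergence against $C_c(\Omega)$.

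Apart from the existence of $F_{\Omega,P}$, the proof of Theorem~\ref{thm:main} quotes only three classical facts; see~\cite[Chapter 1]{Gut16} or~\cite[Chapter 2]{Fig17}.
\begin{itemize}[leftmargin=16pt,itemsep=2pt,topsep=3pt]
\item For concave $f$ on $\Omega$, the set function $\MA(f)$ is a locally finite Borel measure.
\item \emph{Stability.} If concave functions $f_j$ converge to $f$ locally uniformly in $\Omega$, then $\MA(f_j)\to\MA(f)$ vaguely.
\item \emph{Uniqueness.} Two continuous concave functions on $\overline\Omega$ with the same boundary values and the same measure $\MA$ are equal.
\end{itemize}

\section{Contact sets, lowering, and height}\label{sec:2}

This section proves the left inequality in \eqref{eq:idea} and deduces a height bound that holds up to the boundary. Both results are valid for arbitrary clouds.

\begin{definition}[Contact sets]\label{def:contact}
For a roof $f$ on $\Omega$ and $\xi\in\R^2$, put
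\[
 a(\xi)=\max_{x\in\overline\Omega}\bigl(f(x)-\xi\cdot x\bigr),\qquad
 \ell_\xi(x)=a(\xi)+\xi\cdot x,\qquad
 C(\xi)=\{x\in\overline\Omega:\ell_\xi(x)=f(x)\}.
\]
\end{definition}
The function $a$ is convex, $\ell_\xi\ge f\ge0$, and $C(\xi)$ is nonempty. A point $x\in\Omega$ belongs to $C(\xi)$ exactly when $\xi$ is a supporting slope at $x$. Hence, for open $U\subset\Omega$,
\begin{equation}\label{eq:area}
 \MA(f)(U)=\operatorname{Area}\{\xi:C(\xi)\cap U\ne\varnothing\}.
\end{equation}
If an affine function $\ell$ is nonnegative on $\Omega$, then its values on the disk of radius $d(x)$ about $x$ show that
\begin{equation}\label{eq:slope}
 |\nabla\ell|\,d(x)\le\ell(x)\qquad(x\in\Omega).
\end{equation}
In particular, supporting slopes of $f$ at $x$ have norm at most $f(x)/d(x)$.

\begin{lemma}[Corners]\label{lem:corners}
A roof has at least one integral supporting slope at each $x\in\Omega$. It has at least two if and only if $x$ is a corner.
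\end{lemma}
\begin{proof}
Write the roof near $x$ as a finite minimum. A term attaining the minimum at $x$ lies above the roof near $x$, hence everywhere by concavity, so its gradient is a supporting slope. If all such terms have the same gradient, the roof is affine near $x$. Conversely, the supporting slope at a point of differentiability is unique.
\end{proof}

\begin{lemma}[Lowering]\label{lem:lowering}
Let $F=F_{\Omega,P}$. For every $U\subset\Omega$, the contact sets of $F$ satisfy
\[
 \#\{m\in\Z^2:C(m)\subset U\}\le|P\cap U|.
\]
\end{lemma}
\begin{proof}
Suppose not. Then the indicator functions of the sets $C(m)\cap P$ with $C(m)\subset U$ are linearly dependent in $\mathbf F_2^{P\cap U}$. So there is a nonempty finite set $J$ of such slopes for which every mark lies in an even number of the sets $C(m)$, $m\in J$.

For $m\in J$ the set $C(m)$ misses $\partial\Omega$. The affine function $\ell_m$ is therefore positive on $\partial\Omega$, and so on $\overline\Omega$. Take $\varepsilon>0$ smaller than $\min_{\overline\Omega}\ell_m$ for all $m\in J$, and smaller than every nonzero gap $\ell_m(p)-F(p)$ with $m\in J$ and $p\in P$. Then
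\[
 F'=\min\Bigl\{F,\ \min_{m\in J}\ell_m-\varepsilon\Bigr\}
\]
is a roof. If a mark lies in none of the sets $C(m)$, $m\in J$, then $F'=F$ near it. Otherwise it lies in at least two, and the corresponding planes $\ell_m-\varepsilon$ support $F'$ there. Thus every mark is a corner of $F'$. But $F'=F-\varepsilon$ on $C(m)$ for $m\in J$, contrary to the minimality of $F$.
\end{proof}

A high roof has many integral slopes whose contact sets miss the boundary, and the lemma allows at most $|P|$ of them.

\begin{proposition}[Height]\label{prop:height}
If $F=F_{\Omega,P}$ and $|P|=N$, then
\[
 F(x)\le\max\Bigl\{4D,\ 2\sqrt{ND\,d(x)}\Bigr\}\le4D\sqrt N\qquad(x\in\Omega).
\]
\end{proposition}
\begin{proof}
Assume that $h=F(x)>4D$. Let $e$ be the inner unit normal of a supporting line of $\Omega$ at a boundary point nearest to $x$. Then $e\cdot(x-y)\le d(x)$ for all $y\in\overline\Omega$. Consider the rectangle of slopes
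\[
 T=\Bigl\{te+se^\perp:\ 0\le t\le\frac h{2d(x)},\ |s|\le\frac h{4D}\Bigr\},
 \qquad\operatorname{Area}(T)=\frac{h^2}{4D\,d(x)}.
\]
If $Q_m$ meets $T$, then $m$ is within distance $1$ of $T$, so every $y\in\partial\Omega$ satisfies
\[
 m\cdot(x-y)\le\frac h2+\frac h4+D<h=F(x)-F(y).
\]
Thus $y$ does not maximize $F(y)-m\cdot y$, and $C(m)\subset\Omega$. By Lemma~\ref{lem:lowering}, at most $N$ squares $Q_m$ meet $T$. They cover $T$, so $h^2\le4ND\,d(x)$. The second inequality follows from $d(x)\le D/2$.
\end{proof}

\section{The forest of marked slopes}\label{sec:3}

We now prove the right inequality in \eqref{eq:idea}. It follows at once from the next property, which is all that the later sections require of a generic cloud.

\begin{definition}[Matched clouds]\label{def:matched}
A cloud $P$ is \emph{matched in $\Omega$} if there are pairwise distinct $m_p\in\Z^2$, $p\in P$, such that $m_p$ is a supporting slope of $F_{\Omega,P}$ at $p$.
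\end{definition}

\begin{lemma}[The forest]\label{lem:forest}
A cloud $P=\{p_1,\dots,p_N\}$ is matched in $\Omega$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em,itemsep=2pt,topsep=3pt]
\item the $2N$ coordinates of its marks are linearly independent over $\Q$;
\item $\Omega=\Delta^\circ$ and $P$ is strongly generic on the polygon $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose two integral supporting slopes $m_i\ne n_i$ of $F_{\Omega,P}$ at each $p_i$. In case (ii), take the gradients of the two adjacent cells. Form the multigraph with one edge $\{m_i,n_i\}$ for each $i$.

Suppose it has a cycle, possibly of length two, with vertices $v_0,v_1,\dots,v_k=v_0$ and distinct edges $i_1,\dots,i_k$. The planes $\ell_{v_{r-1}}$ and $\ell_{v_r}$ agree at $p_{i_r}$, so
\[
 \sum_{r=1}^k(v_r-v_{r-1})\cdot p_{i_r}=\sum_{r=1}^k\bigl(a(v_{r-1})-a(v_r)\bigr)=0.
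\]
The left side is a nonzero integral linear form in the coordinates of the marks. This excludes a cycle in case (i). In case (ii), all nearby clouds have the same labelled multigraph. The same form would then vanish on an open subset of $\R^{2N}$, which is impossible.

The multigraph is therefore a forest. Choose a root in each component, and assign to $p_i$ the endpoint of its edge farther from the root. These endpoints are distinct.
\end{proof}

Universal genericity is a condition on polygons inside $\Omega$, so it remains to carry a matching from the polygons to $\Omega$.

\begin{proposition}[Passage to a convex domain]\label{prop:universal}
A universally generic cloud $P\subset\Omega$ is matched in $\Omega$.
\end{proposition}
\begin{proof}
Taking convex hulls of more and more points of $\Omega\cap\Q^2$, we obtain increasing polygons $\Delta_j\subset\Omega$ whose interiors cover $\Omega$, with $P\subset\Delta_1^\circ$. By Lemma~\ref{lem:forest}(ii), $P$ is matched in every $\Delta_j^\circ$. Put $F=F_{\Omega,P}$ and $F_j=F_{\Delta_j^\circ,P}$, and let $a$ and $a_j$ be their functions from Definition~\ref{def:contact}.

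\emph{Compare the roofs.} Write $\Delta_j=\{\lambda_1\ge0,\dots,\lambda_r\ge0\}$, where the $\lambda_i$ are affine with nonzero integral gradients. For a large integer $k$, the function $\min\{F,k\lambda_1,\dots,k\lambda_r\}$ is a roof on $\Delta_j^\circ$ that equals $F$ near $P$. Hence $F_j\le F$ on $\Delta_j$. For any mark $p$ this gives $-m\cdot p\le a_j(m)\le a(m)$.

\emph{Choose a subsequence.} For each $j$, take a matching $(m_p)$ for $F_j$ and a second integral supporting slope $n_p\ne m_p$ at each mark. By \eqref{eq:slope}, these slopes have norm at most $F(p)/\dist(p,\partial\Delta_1)$. After passing to a subsequence, we may assume that they do not depend on $j$ and that $a_j(m)\to b(m)\le a(m)$ for every $m\in\Z^2$.

\emph{Identify the limit.} Define
\[
 G(x)=\inf_{m\in\Z^2}\bigl(b(m)+m\cdot x\bigr)\quad(x\in\Omega),\qquad G|_{\partial\Omega}=0.
\]
Each of these planes is nonnegative on every $\Delta_j$, hence on $\Omega$. By \eqref{eq:slope}, only finitely many of them go below the constant plane $b(0)$ on a given compact subset of $\Omega$. So $G$ is locally a finite minimum. Since $F=\min_m\ell_m$ in $\Omega$ by Lemma~\ref{lem:corners}, we have $0\le G\le F$, which gives continuity at the boundary. Thus $G$ is a roof. The relations
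\[
 a_j(m_p)+m_p\cdot p=a_j(n_p)+n_p\cdot p\le a_j(m)+m\cdot p\qquad(m\in\Z^2)
\]
pass to the limit and show that $m_p$ and $n_p$ are supporting slopes of $G$ at $p$. Every mark is therefore a corner of $G$, and minimality forces $G=F$. The slopes $m_p$ are the required matching.
\end{proof}

\section{Counting slopes}\label{sec:4}

To compare marks with curvature, we collect the contact points of all slopes in a unit square:
\[
 X_m=\bigcup_{\xi\in Q_m}C(\xi)\subset\overline\Omega\qquad(m\in\Z^2).
\]
We show that the discrepancy in a region is at most the number of sets $X_m$ that straddle it, and then that these sets have small total diameter.

\begin{lemma}[Marks and curvature in a region]\label{lem:region}
Let $P$ be matched in $\Omega$, let $F=F_{\Omega,P}$, and let $U\subset\Omega$ be open. Then $|P\cap U|$ and $\MA(F)(U)$ both lie between
\[
 \#\{m:X_m\subset U\}\qquad\text{and}\qquad\#\{m:X_m\cap U\ne\varnothing\}.
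\]
\end{lemma}
\begin{proof}
Since $C(m)\subset X_m$, the lower bound for $|P\cap U|$ follows from Lemma~\ref{lem:lowering}, and the upper bound from the injection $p\mapsto m_p$. The set of slopes in \eqref{eq:area} contains every square $Q_m$ with $X_m\subset U$, and it is covered by the squares $Q_m$ with $X_m\cap U\ne\varnothing$. Taking areas gives the bounds for $\MA(F)(U)$.
\end{proof}

\begin{lemma}[Total diameter]\label{lem:diameter}
For every roof on $\Omega$ and every integer $R\ge0$,
\[
 \sum_{\|m\|_\infty\le R}\diam X_m\le24D(2R+1).
\]
\end{lemma}
\begin{proof}
Let $e_1,e_2$ be the standard basis, and put
\[
 \sigma(m)=\sum_{i=1}^2\bigl(a(m+2e_i)-2a(m)+a(m-2e_i)\bigr).
\]
The definition of $a$ gives
\begin{equation}\label{eq:subgradient}
 a(\xi+v)\ge a(\xi)-v\cdot x\qquad(x\in C(\xi),\ v\in\R^2).
\end{equation}

\emph{One square.} Fix $m$ and $y\in C(m)$. The function $g(\eta)=a(m+\eta)-a(m)+\eta\cdot y$ is convex, and it is nonnegative by \eqref{eq:subgradient}. Its four values at $\pm2e_1,\pm2e_2$ add up to $\sigma(m)$. Hence $0\le g\le\sigma(m)$ on the diamond $|\eta_1|+|\eta_2|\le2$.

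Let $x\in X_m$, say $x\in C(m+\eta)$ with $\eta\in Q_0$. For $v=\pm e_i$, both $\eta$ and $\eta+v$ lie in the diamond, and \eqref{eq:subgradient} gives
\[
 v\cdot(y-x)\le g(\eta+v)-g(\eta)\le\sigma(m).
\]
So $X_m$ lies in a square of side $2\sigma(m)$, and $\diam X_m\le3\sigma(m)$.

\emph{One row.} Fix an integer $l$ and put $t_k=a(k+2,l)-a(k,l)$. By the definition of $a$, every $t_k$ lies in the interval $[-2\max_{\overline\Omega}x_1,\,-2\min_{\overline\Omega}x_1]$, whose length is at most $2D$. The horizontal second differences in this row therefore have sum
\[
 \sum_{k=-R}^R(t_k-t_{k-2})=t_R+t_{R-1}-t_{-R-1}-t_{-R-2}\le4D.
\]
The same bound holds for the vertical second differences in a column. Adding over $2R+1$ rows and $2R+1$ columns gives $\sum_{\|m\|_\infty\le R}\sigma(m)\le8D(2R+1)$.
\end{proof}

\begin{theorem}[Discrepancy]\label{thm:discrepancy}
Let $P$ be matched in $\Omega$, with $|P|=N$ and $F=F_{\Omega,P}$. Let $\varphi\in C_c^1(\Omega)$ be supported in a nonempty compact set $L\subset\Omega$, and put $\rho=\dist(L,\partial\Omega)$. Then
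\[
 \Bigl|\int\varphi\,d\MA(F)-\sum_{p\in P}\varphi(p)\Bigr|\le\frac{240\,D^2}{\rho}\,\sqrt N\,\|\nabla\varphi\|_\infty.
\]
\end{theorem}
\begin{proof}
Put $R=\lceil4D\sqrt N/\rho\rceil$. By \eqref{eq:slope} and Proposition~\ref{prop:height}, the set $C(\xi)$ meets $L$ only if $|\xi|\le R$. So $X_m$ meets $L$ only if $\|m\|_\infty\le R$.

Extend $\varphi$ by zero, and let $\psi$ be its positive or its negative part. For $t>0$ the set $U_t=\{\psi>t\}$ is open and contained in $L$. By Lemma~\ref{lem:region}, the numbers $\MA(F)(U_t)$ and $|P\cap U_t|$ differ by at most the number of $m$ for which $X_m$ meets $U_t$ without being contained in it. Each such $m$ satisfies
\[
 \|m\|_\infty\le R,\qquad \inf_{X_m}\psi\le t<\sup_{X_m}\psi.
\]
Write $\osc=\sup-\inf$. Integration over $t>0$ gives
\[
 \Bigl|\int\psi\,d\MA(F)-\sum_{p\in P}\psi(p)\Bigr|\le\sum_{\|m\|_\infty\le R}\osc_{X_m}\psi.
\]
The oscillations of the two parts of $\varphi$ add up to $\osc_{X_m}\varphi\le\|\nabla\varphi\|_\infty\diam X_m$. By Lemma~\ref{lem:diameter}, the discrepancy of $\varphi$ is at most $24D(2R+1)\|\nabla\varphi\|_\infty$. Finally, $\rho\le D/2$ gives $2R+1\le8D\sqrt N/\rho+3\le10D\sqrt N/\rho$.
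\end{proof}

\section{The limit and random clouds}\label{sec:5}

The height bound gives compactness of the normalized roofs, and the discrepancy bound determines the curvature of their limits. As in~\cite{KLSS}, the proof ends with stability and uniqueness.

\begin{theorem}[Convergence for matched clouds]\label{thm:limit}
Let $P_N$ be matched in $\Omega$, with $|P_N|=N$, and define $u_N$ and $\mu_N$ as in Theorem~\ref{thm:main}. If $\mu_N\to\mu$ vaguely in $\Omega$, then \eqref{eq:dirichlet} has a unique continuous concave solution, $u_N$ converges to it uniformly on $\overline\Omega$, and $\MA(u_N)\to\mu$ vaguely.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:height} gives
\begin{equation}\label{eq:barrier}
 0\le u_N(x)\le\max\bigl\{4D/\sqrt N,\ 2\sqrt{D\,d(x)}\bigr\}\le4D.
\end{equation}
By \eqref{eq:slope}, the functions $u_N$ are uniformly Lipschitz on each compact subset of $\Omega$. Every subsequence therefore has a further subsequence converging locally uniformly to a concave function $u$, with $0\le u(x)\le2\sqrt{D\,d(x)}$. This function extends continuously by zero to $\partial\Omega$. The convergence is uniform on $\overline\Omega$: for small $\eta>0$ the set $\{d\ge\eta\}$ is compact in $\Omega$, and outside it both $u_N$ and $u$ are at most $\max\{4D/\sqrt N,2\sqrt{D\eta}\}$.

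We have $\MA(u_N)=N^{-1}\MA(F_{\Omega,P_N})$. Along the subsequence, stability and Theorem~\ref{thm:discrepancy} give
\[
 \int\varphi\,d\MA(u)=\lim\int\varphi\,d\MA(u_N)=\lim\int\varphi\,d\mu_N=\int\varphi\,d\mu
 \qquad(\varphi\in C_c^1(\Omega)).
\]
Hence $\MA(u)=\mu$, and $u$ solves \eqref{eq:dirichlet}. By uniqueness, $u$ does not depend on the subsequence, so the whole sequence converges. Stability then gives $\MA(u_N)\to\mu$ vaguely.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Case (i) of Lemma~\ref{lem:forest} also recovers the sampling theorem~\cite[Theorem 6.2]{KLSS}, and adds the discrepancy estimate for laws whose support reaches the boundary.

\begin{corollary}[Independent samples]\label{cor:random}
Let $p_1,p_2,\dots$ be independent points with a common absolutely continuous law $\mu$ on $\Omega$, and let $P_N=\{p_1,\dots,p_N\}$. Almost surely, \eqref{eq:main} holds for every $N$, $L$, and $\varphi$, and $u_N\to F_{\mu,\Omega}$ uniformly on $\overline\Omega$, with vague convergence of the curvature measures to $\mu$.
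\end{corollary}
\begin{proof}
There are countably many nontrivial rational linear relations among the coordinates, and each has probability zero. So almost surely the points are distinct and every $P_N$ is matched, by Lemma~\ref{lem:forest}(i). The strong law of large numbers, applied to a countable dense family in $C(\overline\Omega)$, gives $\mu_N\to\mu$ almost surely. Theorems~\ref{thm:discrepancy} and~\ref{thm:limit} now apply.
\end{proof}

\end{document}
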